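\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\sums}{\sideset{}{^\star}\sum}
\newcommand{\sump}{\sideset{}{'}\sum}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}

\begin{document}

\title[The second moment of derivatives of modular $L$-functions]
{The second moment of derivatives of modular $L$-functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Hecke eigenform on $\Gamma_0(q)$. Kumar, Mallesham, Sharma and Singh deduced an asymptotic formula for the mean square of $L'(1/2,f\otimes\chi_{8d})$ from a large sieve type inequality of Li. We give a short proof of their theorem which assumes no large sieve inequality. A single Poisson summation, used twice, yields both the necessary upper bound and the main term.
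\end{abstract}

\maketitle

\section{Introduction}

Fix a cusp form
\[
f(z)=\sum_{n\ge1}\lambda(n)n^{(k-1)/2}e(nz),\qquad \lambda(1)=1,
\]
of even weight $k$ and trivial character on $\Gamma_0(q)$. We suppose that $f$ is an eigenform of the Hecke operators of index prime to $q$, that it is an eigenform of the Fricke involution with eigenvalue $\eta$, and that $|\lambda(n)|\le\tau(n)$. By Deligne's theorem every newform qualifies. For a fundamental discriminant $D$ prime to $q$, put $\chi_D=(\frac D\cdot)$ and $L(s,f\otimes\chi_D)=\sum\lambda(n)\chi_D(n)n^{-s}$. Then
\[
\Lambda(s,f\otimes\chi_D)=\Big(\frac{|D|\sqrt q}{2\pi}\Big)^{s}\Gamma\Big(s+\frac{k-1}2\Big)L(s,f\otimes\chi_D)
\]
is entire, and
\begin{equation}\label{FE}
\Lambda(s,f\otimes\chi_D)=\omega(f\otimes\chi_D)\Lambda(1-s,f\otimes\chi_D),\qquad
\omega(f\otimes\chi_D)=i^k\eta\chi_D(-q).
\end{equation}
Our discriminants are $D=8d$, so $q$ is odd throughout. (For even $q$ we have $\chi_{8d}(-q)=0$, and the sum in Theorem~\ref{main} is empty.)

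The first moment of $L'(1/2,f\otimes\chi_D)$ goes back to Bump--Friedberg--Hoffstein \cite{BFH}, Murty--Murty \cite{MM} and Iwaniec \cite{I}. On GRH, Soundararajan--Young \cite{SY} evaluated the second moment of the central values, and Petrow \cite{P} that of the derivatives. Li \cite{Li} made the former result unconditional by showing, for $q=1$ and a fixed bump function $G$, that
\begin{equation}\label{LiLS}
\sum_{|D|\le X}\Big|\sum_n\frac{\lambda(n)\chi_D(n)}{n^{1/2+it}}G\Big(\frac nN\Big)\Big|^2\ll X(1+|t|)^3\log(2+|t|).
\end{equation}
Taking Li's estimates as input, Kumar, Mallesham, Sharma and Singh \cite{KMSS} obtained the theorem below, with $(\log X)^\epsilon$ in place of $\log\log X$. Zhou \cite{Z}, who treats two distinct forms, and Jiang--Shen--Tang \cite{JST}, who find three main terms when $q=1$, also build on \cite{Li}. A star restricts a sum to squarefree integers.

\begin{theorem}\label{main}
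Let $J\ge0$ be smooth and supported in $[1/2,2]$, with Mellin transform $\widetilde J$. For large $X$,
\begin{multline*}
\sums_{\substack{(d,2q)=1\\ \omega(f\otimes\chi_{8d})=-1}}|L'(1/2,f\otimes\chi_{8d})|^2J\Big(\frac{8d}X\Big)\\
=C_f\widetilde J(1)X\log^3X+O\big(X(\log X)^{5/2}\log\log X\big),
\end{multline*}
where $C_f$ depends only on $f$ and is given by \eqref{Cf}.
\end{theorem}

Our purpose is to prove this from classical facts alone. We use neither \eqref{LiLS}, nor Heath-Brown's quadratic large sieve \cite{HB}, nor its recent sharp dyadic form due to Jiang--Lau--Tang \cite{JLT}. The observation is that an averaged form of \eqref{LiLS}, namely
\begin{equation}\label{key}
I(X,T):=\sums_{|d|\le X}\int_{-T}^T|L(\tfrac12+it,f_d)|^2\,dt\ll T^AX\log 2X\qquad(X,T\ge1),
\end{equation}
is sufficient and is much easier to prove. Here $f_d$ is the newform obtained by twisting $f$ by $(\frac d\cdot)$. Poisson summation bounds the off-diagonal terms of a mean square directly in terms of $I$, and Plancherel's theorem bounds $I$ by such a mean square with no loss of logarithms. Replacing $d$ by $dp^2$ and averaging over $p$ makes the resulting inequality a contraction, and \eqref{key} follows. The same Poisson estimate then gives the main term. Thus we dispense with the double induction of \cite{Li}, with the partitions of unity, and with the dyadic analysis of the dual Euler product in \cite{Li,KMSS}. All odd levels are treated at once.

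Much is borrowed. The use of prime squares is Li's idea, with antecedents in \cite{HB}. The Poisson formula is from \cite{S}. The two Euler products, the choice of contours and the division into a main part and a tail follow \cite{SY,Li,P,KMSS}. Plancherel's theorem along a rotated ray is a classical device \cite[Chapter VII]{T}. Besides \cite{Li}, the closest precedent for our proof of \eqref{key} is \cite[Section 3]{O}. For elliptic curves of any conductor, that paper runs Li's argument as an induction on the moments of the $L$-functions themselves, with primes of size a power of $(1+|t|)\log X$, and it too uses its Poisson estimate twice. Its bound loses a large power of $\log X$, which Theorem~\ref{main} cannot afford.

\section{Preliminaries}

A dash on a sum restricts $n,n_1,n_2$ to positive integers prime to $2q$; for these $\lambda(n)$ is real. Implied constants may depend on $f$, on $\epsilon$, on the fixed test functions $J$ and $F$, and on the exponent $A$ in \eqref{Delta}. The exponents $B,B_1,B_2$ depend on $f$ alone.

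We need two groups of standard facts. The first is newform theory with Deligne's bound; see \cite{AL} and \cite[Chapters 5 and 14]{IK}. For each squarefree $d$, of either sign, there is a newform $f_d$ of weight $k$, trivial character and level $q_d\le16qd^2$, with real coefficients, such that $\lambda_{f_d}(n)=\lambda(n)(\frac dn)$ for $(n,2q)=1$. The function $L(s,f_d)$ is entire, its Euler factors are $(1-\alpha_pp^{-s})^{-1}(1-\beta_pp^{-s})^{-1}$ with $|\alpha_p|,|\beta_p|\le1$, and by convexity
\begin{equation}\label{convex}
L(s,f_d)\ll|ds|\qquad(\Re s\ge1/2).
\end{equation}

Secondly, let $\mathcal L(s)$ be $L(s,\mathrm{sym}^2f)$ without its factors at $p\mid2q$. It is entire and of polynomial growth in vertical strips \cite{Sh,GJ}. Neither $\zeta$ nor $\mathcal L$ vanishes for $\Re s\ge1$, and there
\begin{equation}\label{edge}
1/\zeta(s),\quad 1/\mathcal L(s)\ll|s|^{O(1)}.
\end{equation}
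For $\mathcal L$ we recall the argument, which goes back to Rankin \cite{R}. The function $\mathcal R=\zeta\mathcal L$ has a simple pole at $1$ and $\log\mathcal R$ has non-negative coefficients, so $\mathcal R(\sigma)^3|\mathcal R(\sigma+it)|^4|\mathcal R(\sigma+2it)|\ge1$ for $\sigma>1$. If $\mathcal R,\mathcal R'\ll|t|^C$ for $\sigma,|t|\ge1$, this gives $|\mathcal R(1+\delta+it)|\gg\delta^{3/4}|t|^{-C/4}$ for $0<\delta\le1\le|t|$. When $\delta$ is a small multiple of $|t|^{-5C}$, this dominates the variation $O(\delta|t|^C)$ of $\mathcal R$ between $1+it$ and $1+\delta+it$.

Both Euler products below will be compared with
\[
\mathcal Z(u,v)=\zeta(1+u+v)\mathcal L(1+u+v)\mathcal L(1+2u)\mathcal L(1+2v).
\]
Put $x_1=p^{-1/2-u}$ and $x_2=p^{-1/2-v}$. For $p\nmid2q$ we have $\lambda(p)^2=\lambda(p^2)+1$, so for $\Re u,\Re v\ge-1/4$ the Euler factor of $\mathcal Z^{\pm1}$ at $p$ is
\begin{equation}\label{Zp}
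1\pm\gamma_p+O(|x_1|^4+|x_2|^4),\qquad\gamma_p=\lambda(p^2)(x_1^2+x_2^2)+\lambda(p)^2x_1x_2.
\end{equation}

For odd $n\ge1$ let $G_h(n)=\varepsilon_n^{-1}\sum_{a\bmod n}(\frac an)e(ah/n)$, where $\varepsilon_n$ is $1$ or $i$ according as $n\equiv1$ or $3\pmod4$. The first lemma is contained in \cite[Section 2]{S}.

\begin{lemma}\label{poisson}
For a Schwartz function $F$ put $\check F(y)=\int_{\mathbb R}(\cos+\sin)(2\pi xy)F(x)\,dx$. Then
\[
\sum_{m\in\mathbb Z}\leg mnF\Big(\frac mX\Big)=\frac Xn\sum_{h\in\mathbb Z}G_h(n)\check F\Big(\frac{hX}n\Big).
\]
The sum $G_h(n)$ is multiplicative in $n$, with $|G_h(n)|\le n$, and $G_{ch}(n)=(\frac cn)G_h(n)$ if $(c,n)=1$. Moreover $G_0(n)$ is $\varphi(n)$ if $n$ is a square and $0$ otherwise, and
\[
G_h(p)=\leg hp\sqrt p,\qquad G_h(p^2)=-p\ \text{ if }p\,\|\,h,\qquad G_h(p^j)=0\ \text{ if }p^{j-1}\nmid h.
\]
\end{lemma}

\begin{proof}
Multiplicativity follows from the Chinese remainder theorem and quadratic reciprocity. The values at $p$ and $p^2$ are those of a Gauss sum and a Ramanujan sum, and the last assertion holds because $(\frac\cdot{p^j})$ has period $p$. The other properties of $G_h$ are immediate. For the summation formula, apply Poisson summation in each class modulo $n$ and pair $h$ with $-h$.
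\end{proof}

Let $T\ge1$. By a \emph{$T$-weight} we mean a function $V(x)=\frac1{2\pi i}\int_{(1)}\widetilde V(w)x^{-w}\,dw$ such that $w^2\widetilde V(w)$ is holomorphic for $\Re w>-1/2$ and
\begin{equation}\label{weight}
\widetilde V(w)\ll T^{k+5}e^{-|\Im w|/T}\qquad(-\tfrac15\le\Re w\le6,\quad |w|\ge\tfrac1{10}).
\end{equation}
Its complex conjugate is then a $T$-weight, with transform $\widetilde V^*(w)=\overline{\widetilde V(\bar w)}$. By Stirling's formula an example is
\[
V_T(x)=(z_Tx)^{k/2}e^{-z_Tx},\qquad\widetilde V_T(w)=z_T^{-w}\,\Gamma(\tfrac k2+w),\qquad z_T=e^{\frac{\pi i}2(1-1/T)},
\]
and $|\widetilde V_T(it)|\gg1$ for $0\le t\le T$. For $m\in\mathbb Z$ and $N>0$ define
\[
S(m,N;V)=\sump_n\frac{\lambda(n)}{\sqrt n}\leg mnV\Big(\frac nN\Big).
\]

\begin{lemma}\label{planch}
Let $d$ be squarefree. For any prime $p$, any $T\ge1$ and any $U\ge\sqrt q\,|d|$,
\begin{equation}\label{lower}
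\int_{-T}^T|L(\tfrac12+it,f_d)|^2\,dt\ll\int_0^U|S(dp^2,N;V_T)|^2\,\frac{dN}N.
\end{equation}
For any integer $\ell\ge1$,
\begin{equation}\label{upper}
\int_0^\infty|S(d\ell^2,N;V_1)|^2\,\frac{dN}N\ll\ell^\epsilon\int_{\mathbb R}|L(\tfrac12+it,f_d)|^2e^{-|t|}\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sqrt q\,|d|\le U\le\infty$, and let $\|\cdot\|$ be the norm of $L^2((0,U),dN/N)$. Put
\[
\theta(N)=\sum_{n\ge1}\frac{\lambda_{f_d}(n)}{\sqrt n}V_T\Big(\frac nN\Big)=\Big(\frac{z_T}N\Big)^{k/2}f_d\Big(\frac{iz_T}{2\pi N}\Big).
\]
The Fricke involution gives $|f_d(-1/(q_dz))|=q_d^{k/2}|z|^k|f_d(z)|$, and $|f_d(-\bar z)|=|f_d(z)|$ because the coefficients are real. Hence $|\theta(N)|=|\theta(q_d/(4\pi^2N))|$. In particular $\theta$ decays rapidly at both ends, so $\int_0^\infty\theta(N)N^{-w-1}dN=\widetilde V_T(w)L(\frac12+w,f_d)$ for every $w$. The centre of symmetry $\sqrt{q_d}/(2\pi)$ is at most $U$, and Plancherel's theorem gives
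\begin{equation}\label{P}
\|\theta\|^2\asymp\int_0^\infty|\theta(N)|^2\,\frac{dN}N=\frac1{2\pi}\int_{\mathbb R}|\widetilde V_T(it)L(\tfrac12+it,f_d)|^2\,dt.
\end{equation}

We pass from $\theta$ to $S(d\ell^2,\cdot\,;V_T)$ by removing the Euler factors at the primes $p\mid2q\ell$. This amounts to applying the maps $g(N)\mapsto g(N)-\alpha p^{-1/2}g(N/p)$ with $\alpha=\alpha_p$ and $\alpha=\beta_p$. Since $\|g(\cdot/p)\|\le\|g\|$, the triangle inequality shows that
\[
\|\theta\|\prod_{p\mid2q\ell}(1-p^{-1/2})^2\le\|S(d\ell^2,\cdot\,;V_T)\|\le\|\theta\|\prod_{p\mid2q\ell}(1+p^{-1/2})^2.
\]
The first product is $\gg1$ when $\ell$ is prime, and the second is $\ll\ell^\epsilon$. Now use \eqref{P}. For \eqref{lower}, note that $|L(\frac12+it,f_d)|$ is even in $t$; for \eqref{upper}, that $|\widetilde V_1(it)|^2\ll e^{-|t|}$.
\end{proof}

The diagonal terms will have the shape
\[
\mathcal D(N;V,\rho)=\sump_{n_1n_2=\square}\frac{\lambda(n_1)\lambda(n_2)}{\sqrt{n_1n_2}}V\Big(\frac{n_1}N\Big)\overline{V\Big(\frac{n_2}N\Big)}\prod_{p\mid n_1n_2}\rho(p).
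\]

\begin{lemma}\label{diag}
Fix $\rho$ with $\rho(p)=1+O(1/p)$, and for $\Re u,\Re v>0$ define $H_\rho$ by
\[
\sump_{n_1n_2=\square}\frac{\lambda(n_1)\lambda(n_2)}{n_1^{1/2+u}n_2^{1/2+v}}\prod_{p\mid n_1n_2}\rho(p)=\zeta(1+u+v)H_\rho(u,v).
\]
Then $H_\rho$ extends holomorphically to $\Re u,\Re v>-1/4$, and for some $B_1$,
\begin{equation}\label{diag1}
\mathcal D(N;V_T,\rho)\ll T^{B_1}\min(1,N^{1/5}).
\end{equation}
If $W$ is a $1$-weight and $w^2\widetilde W(w)\to w_0$ as $w\to0$, then for $N\ge2$,
\begin{equation}\label{diag2}
\mathcal D(N;W,\rho)=\tfrac13|w_0|^2H_\rho(0,0)\log^3N+O(\log^2N).
\end{equation}
\end{lemma}

\begin{proof}
The Euler factor of the series at $p\nmid2q$ is $1+\rho(p)\gamma_p+O(|x_1|^4+|x_2|^4)$. By \eqref{Zp}, the series is $\mathcal Z(u,v)$ times a product which converges absolutely for real parts $>-1/4$ and is bounded for real parts $\ge-1/5$. This continues $H_\rho$, with polynomial growth in the latter region. For any $T$-weight $V$,
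\[
\mathcal D(N;V,\rho)=\frac1{(2\pi i)^2}\int_{(1/10)}\int_{(1/10)}\widetilde V(u)\widetilde V^*(v)N^{u+v}\zeta(1+u+v)H_\rho(u,v)\,dv\,du,
\]
which is $O(T^{B_1}N^{1/5})$ by \eqref{weight}. If $N\ge1$, move $v$ to $\Re v=-1/5$. The new integral and the residue at $v=-u$ contribute $O(T^{B_1})$. For $V=V_T$ there is no other pole, and \eqref{diag1} follows.

For $V=W$ write the integrand as $N^{u+v}g(u,v)/(u^2v^2(u+v))$, where $g$ is holomorphic and $g(0,0)=|w_0|^2H_\rho(0,0)$. There is a further residue at $v=0$, equal to
\[
N^u\Big(\frac{g(u,0)\log N+\partial_vg(u,0)}{u^3}-\frac{g(u,0)}{u^4}\Big).
\]
Move its integral to $\Re u=-1/10$, where it is $O(1)$. The residue at $u=0$ is $(\frac12-\frac16)g(0,0)\log^3N+O(\log^2N)$.
\end{proof}

For $A\ge3$ and $Z\ge2$ put
\begin{equation}\label{Delta}
\Delta_A(Z)=\sup_{X,T\ge1}\frac{I(X,T)}{XT^A(1+X/Z)^2}.
\end{equation}
This is finite, because $I(X,T)\ll X^3T^3$ by \eqref{convex}. The next two propositions, proved in Sections~\ref{s4} and~\ref{s5}, take the place of \eqref{LiLS}. Let $\rho_c(p)=1-1/p$ if $p\nmid c$, and $\rho_c(p)=0$ if $p\mid c$.

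\begin{proposition}\label{mean}
Let $F$ be a fixed Schwartz function and $V$ a $T$-weight. Let $b,c$ be positive integers with $b\mid q^2$ and $(c,q)=1$. For $X,N>0$, $A\ge3$ and $Z\ge2$,
\begin{multline*}
\sum_{\substack{m\in\mathbb Z\\ c\mid m}}\leg mbF\Big(\frac mX\Big)|S(m,N;V)|^2=\frac{G_0(b)}b\,\frac{\check F(0)X}c\,\mathcal D(N;V,\rho_c)\\
+O\Big(\Delta_A(Z)\,c^6\,T^{A+B}N\Big(1+\frac{N^2}{XZ}\Big)^2\Big),
\end{multline*}
where $B$ does not depend on $A$.
\end{proposition}

\begin{proposition}\label{bound}
There is an $A\ge3$, depending only on $f$, such that $\Delta_A(Z)\ll\log Z$ for all $Z\ge2$. In particular, on taking $Z=2X$, we have \eqref{key}.
\end{proposition}

\section{Proof of Theorem \ref{main}}

Put $m=2d$, so that $\chi_{8d}(n)$ is $(\frac mn)$ for odd $n$ and $0$ for even $n$. Choose signs $\psi(p)=\pm1$ for $p\mid q$, and extend $\psi$ completely multiplicatively to the integers $r\mid q^\infty$. Let $\mathcal F_\psi$ be the set of integers $m$ with $(\frac mp)=\psi(p)$ for all $p\mid q$. The sum in the theorem runs over the even squarefree $m>0$ in those classes $\mathcal F_\psi$ for which $i^k\eta\psi(q)=-1$. Fix such a class, and define a $1$-weight $W$ by
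\[
\widetilde W(w)=\frac{2\Gamma(k/2+w)}{\Gamma(k/2)}\,\frac{E_\psi(w)}{w^2},\qquad E_\psi(w)=\sum_{r\mid q^\infty}\frac{\lambda(r)\psi(r)}{r^{1/2+w}}.
\]
Let $Q_m=2m\sqrt q/\pi$. By \eqref{FE}, the function $\xi(w)=Q_m^w\Gamma(\frac k2+w)L(\frac12+w,f\otimes\chi_{8d})$ is odd, so Cauchy's theorem gives $\xi'(0)=\frac2{2\pi i}\int_{(1)}\xi(w)w^{-2}dw$. Also $\xi'(0)=\Gamma(\frac k2)L'(\frac12,f\otimes\chi_{8d})$. As $\lambda(rn)=\lambda(r)\lambda(n)$ for $r\mid q^\infty$ and $(n,q)=1$, it follows that
\[
L'(1/2,f\otimes\chi_{8d})=S(m,Q_m;W)=\mathcal A(m)+\mathcal B(m),
\]
where, with $M=X/(\log X)^{200}$,
\[
\mathcal A(m)=S(m,M;W),\qquad\mathcal B(m)=S(m,Q_m;W)-S(m,M;W).
\]

\begin{proposition}\label{tail}
The tail satisfies
\[
\sums_{m\in\mathcal F_\psi,\ 2\mid m}|\mathcal B(m)|^2J\Big(\frac{4m}X\Big)\ll X(\log X)^2(\log\log X)^2.
\]
\end{proposition}

\begin{proposition}\label{head}
With $\rho(p)=p/(p+1)$, the main part satisfies
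\[
\sums_{m\in\mathcal F_\psi,\ 2\mid m}|\mathcal A(m)|^2J\Big(\frac{4m}X\Big)=C_\psi\widetilde J(1)X\log^3M+O(X\log^2X),
\]
where
\[
C_\psi=\frac2{3\pi^2}H_\rho(0,0)|E_\psi(0)|^2\prod_{p\mid q}\frac p{2(p+1)}.
\]
\end{proposition}

These are proved in Sections~\ref{s6} and~\ref{s7}. Granting them, expand $|\mathcal A+\mathcal B|^2$. By the Cauchy--Schwarz inequality the cross term contributes $O(X(\log X)^{5/2}\log\log X)$, and $\log^3M=\log^3X+O(\log^2X\log\log X)$. Summing over the classes gives Theorem~\ref{main}, with
\begin{equation}\label{Cf}
C_f=\sum_{\psi:\ i^k\eta\psi(q)=-1}C_\psi.
\end{equation}

\section{Proof of Proposition \ref{mean}}\label{s4}

Open the square; only the terms with $(n_1n_2,c)=1$ survive. For these, Lemma~\ref{poisson} with $n=bn_1n_2$ gives
\[
\sum_{c\mid m}\leg mnF\Big(\frac mX\Big)=\frac Xc\sum_{c\mid h}\frac{G_h(b)}b\,\frac{G_h(n_1n_2)}{n_1n_2}\,\check F\Big(\frac{hX}{bc^2n_1n_2}\Big).
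\]
The resulting sum over $n_1,n_2,h$ converges absolutely, since $V(x)\ll_Tx^{-6}$. The term $h=0$ is the stated main term. Write every other $h$ as $d\ell^2$, with $d$ squarefree and $\ell\ge1$.

\subsection{The dual Dirichlet series}
For $\Re u,\Re v>1$ let
\[
\mathcal G_h(u,v)=\sump_{(n_1n_2,c)=1}\frac{\lambda(n_1)\lambda(n_2)}{n_1^un_2^v}\,\frac{G_h(n_1n_2)}{n_1n_2}.
\]

\begin{lemma}\label{dual}
The function $\mathcal G_h$ continues holomorphically to $\Re u,\Re v\ge0$, and there, for some $B_2$,
\[
\mathcal G_h(u,v)\ll(c\ell)^{1/4}(1+|u|)^{B_2}(1+|v|)^{B_2}|L(\tfrac12+u,f_d)L(\tfrac12+v,f_d)|.
\]
\end{lemma}

\begin{proof}
Use Lemma~\ref{poisson} to compute the Euler factor of $\mathcal G_h(u,v)/(L(\frac12+u,f_d)L(\frac12+v,f_d))$ at $p\nmid2qc\ell$. If $p\mid d$, it is $1-\gamma_p$. If $p\nmid d$, it is
\[
(1+\kappa x_1+\kappa x_2)(1-\kappa x_1+x_1^2)(1-\kappa x_2+x_2^2)=1-\gamma_p+O(|x_1|^3+|x_2|^3),
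\]
where $\kappa=\lambda(p)(\frac dp)$. By \eqref{Zp}, therefore,
\[
\mathcal G_h(u,v)=\frac{L(\frac12+u,f_d)L(\frac12+v,f_d)}{\mathcal Z(u,v)}\prod_p\mathcal E_p(u,v),
\]
with $\mathcal E_p=1+O(|x_1|^3+|x_2|^3)$ for $p\nmid2qc\ell$. The product over these primes is holomorphic for real parts $>-1/6$, and is $O(1)$ for real parts $\ge0$.

Now let $p\mid2qc\ell$ and $p^\nu\,\|\,\ell$, with $\nu\ge0$. The factor of $\mathcal G_h$ at $p$ is a polynomial in $p^{-u}$ and $p^{-v}$, and for real parts $\ge0$ its modulus is at most $\sum_{i,j\le2\nu+2}(i+1)(j+1)$. So $\mathcal E_p$ is holomorphic and $O((\nu+1)^4)$ there. Together these primes contribute $O((c\ell)^{1/4})$. Finally apply \eqref{edge} to $1/\mathcal Z$.
\end{proof}

\subsection{Contribution of $h\ne0$}
Let $K=bc^2N^2/X$, and let $\Phi_\pm(s)=\int_0^\infty\check F(\pm y)y^{s-1}dy$. As $\check F$ is a Schwartz function, $\Phi_\pm$ decays rapidly on each line $\Re s=\sigma>0$. Let $\sigma\in\{3/4,4\}$, and let $\pm$ be the sign of $h$. By Mellin inversion, the frequency $h$ contributes $G_h(b)cN/K$ times
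\[
\frac1{(2\pi i)^3}\int_{(\sigma)}\int_{(2)}\int_{(2)}\Phi_\pm(s)\Big(\frac K{|h|}\Big)^s\widetilde V(u+s-\tfrac12)\widetilde V^*(v+s-\tfrac12)N^{u+v}\mathcal G_h(u,v)\,du\,dv\,ds.
\]
Move $u$ and $v$ to the imaginary axis. The arguments of $\widetilde V$ and $\widetilde V^*$ keep their real parts in $[1/4,6]$, so no pole is met. By \eqref{weight}, Lemma~\ref{dual} and the Cauchy--Schwarz inequality, the contribution of $h$ is
\begin{equation}\label{oneh}
\ll\frac{c^{5/4}N}K\,T^{2k+11}\,\ell^{-5/4}\Big(\frac K{|d|}\Big)^\sigma\int_{\mathbb R}|\Phi_\pm(\sigma+iy)|\,\mathcal I_d(y)\,dy,
\end{equation}
where
\[
\mathcal I_d(y)=\int_{\mathbb R}(1+|t|)^{2B_2}|L(\tfrac12+it,f_d)|^2e^{-|t+y|/T}\,dt.
\]
Cut this integral into the ranges $(j-1)T\le|t+y|<jT$. For $D\ge1$, the definition \eqref{Delta} gives
\begin{align*}
\sums_{|d|\le2D}\mathcal I_d(y)&\ll\sum_{j\ge1}e^{-j}(|y|+jT)^{2B_2}I(2D,|y|+jT)\\
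&\ll\Delta_A(Z)\,D\Big(1+\frac DZ\Big)^2\big(T(1+|y|)\big)^{A+2B_2}.
\end{align*}
The power of $1+|y|$ is absorbed by $\Phi_\pm$.

Drop the condition $c\mid h$, and sum \eqref{oneh} over all $\ell$ and over $D\le|d|<2D$ for $D=1,2,4,\dots$. Take $\sigma=3/4$ if $D\le K$, and $\sigma=4$ otherwise. For every $K>0$,
\[
\sum_DD\Big(1+\frac DZ\Big)^2\min\Big\{\Big(\frac KD\Big)^{3/4},\Big(\frac KD\Big)^4\Big\}\ll K\Big(1+\frac KZ\Big)^2.
\]
The total is therefore $O(\Delta_A(Z)c^{5/4}T^{A+B}N(1+K/Z)^2)$ with $B=2k+11+2B_2$. Since $K\ll c^2N^2/X$, the proposition follows. \qed

\section{Proof of Proposition \ref{bound}}\label{s5}

Enlarge $B$ so that $B\ge B_1$, where $B_1$ is the exponent in \eqref{diag1} for $\rho=\rho_1$. Put $A=4B$ and $\Delta=\Delta_A(Z)$. Let $X,T\ge1$ and $P\ge2$. The integers $dp^2$, with $d$ squarefree, $|d|\le X$ and $p\le P$ prime, are distinct and have modulus at most $XP^2$. There are $\gg\sqrt P$ such primes. Summing \eqref{lower} over $d$ and $p$, we find by positivity that
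\[
\sqrt P\,I(X,T)\ll\int_0^{\sqrt qX}\sum_{m\in\mathbb Z}F\Big(\frac m{XP^2}\Big)|S(m,N;V_T)|^2\,\frac{dN}N,\qquad F(x)=e^{-x^2}.
\]
Apply Proposition~\ref{mean}, with $b=c=1$ and with $XP^2$ in place of $X$, and then \eqref{diag1}. This gives
\[
\sqrt P\,I(X,T)\ll P^2T^BX\log2X+\Delta\,T^{A+B}X(1+X/Z)^2.
\]
The last term does not depend on $P$. Choose $P=(RT^B)^2$ with $R\ge2$, and note that $\log2X\ll(1+X/Z)\log Z$. Then
\[
\frac{I(X,T)}{XT^A(1+X/Z)^2}\le C\Big(R^3\log Z+\frac\Delta R\Big),
\]
where $C\ge1$ is independent of $X,T,Z$ and $R$. Set $R=2C$ and take the supremum over $X$ and $T$. We get $\Delta\le8C^4\log Z+\Delta/2$. As $\Delta$ is finite, $\Delta\le16C^4\log Z$. \qed

\section{Proof of Proposition \ref{tail}}\label{s6}

For any integer $m$ put
\begin{align*}
\Theta_m(y)&=\frac2{\Gamma(k/2)}\sum_{r\mid q^\infty}\frac{\lambda(r)\psi(r)}{\sqrt r}\,S(m,y/r;V_1)\\
&=\frac1{2\pi i}\int_{(1)}w^2\widetilde W(w)\,y^w\sump_n\frac{\lambda(n)}{n^{1/2+w}}\leg mn\,dw.
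\end{align*}
The second expression shows that $\Theta_m(y)\ll y$ and that
\[
S(m,N;W)=\int_0^N\Theta_m(y)\log\frac Ny\,\frac{dy}y.
\]
Let $\mathcal N(m)=1+\int_1^{qX}|\Theta_m(y)|\,dy/y$. For $N_1\le N_2\le qX$ it follows that
\[
S(m,N_2;W)-S(m,N_1;W)\ll\mathcal N(m)\log(N_2/N_1),
\]
while $S(m,1;W)\ll1$. If $J(4m/X)\ne0$, then $M\le Q_m\le qX$, and so
\begin{equation}\label{AB}
\mathcal A(m)\ll\mathcal N(m)\log X,\qquad\mathcal B(m)\ll\mathcal N(m)\log\log X.
\end{equation}
By the first expression for $\Theta_m$ and the inequalities of Cauchy--Schwarz and Minkowski,
\[
\mathcal N(m)^2\ll1+\log X\int_0^\infty|S(m,y;V_1)|^2\,\frac{dy}y.
\]
Hence \eqref{upper} and \eqref{key} give, for every $\ell\ge1$,
\begin{equation}\label{N}
\sums_{0<d\le X/\ell^2}\mathcal N(d\ell^2)^2\ll\ell^{\epsilon-2}X\log^2X.
\end{equation}
The proposition follows from \eqref{AB} and the case $\ell=1$. \qed

\section{Proof of Proposition \ref{head}}\label{s7}

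Let $c_a=\operatorname{lcm}(2,a^2)$. The indicator function of the even squarefree $m>0$ is $\sum_{a:\,c_a\mid m}\mu(a)$. So the sum to be evaluated is
\[
\sum_{(a,q)=1}\mu(a)\sum_{m\in\mathcal F_\psi,\ c_a\mid m}|\mathcal A(m)|^2J\Big(\frac{4m}X\Big).
\]
We divide it at $a=Y$, where $Y=(\log X)^{12}$.

\subsection{Contribution of $a\le Y$}
The indicator function of $\mathcal F_\psi$ is
\[
\prod_{p\mid q}\frac12\Big\{\leg m{p^2}+\psi(p)\leg mp\Big\}.
\]
This is a combination of symbols $(\frac mb)$ with $b\mid q^2$, and the only square $b$ that occurs is $\prod_{p\mid q}p^2$. Apply Propositions~\ref{mean} and~\ref{bound} with $F(x)=J(4x)$, $V=W$, $T=1$, $N=M$, $c=c_a$ and $Z=X$. The error terms total $O(Y^{13}M\log X)=O(X)$, and the main terms total
\begin{equation}\label{MT}
\frac{\widetilde J(1)X}4\prod_{p\mid q}\frac{p-1}{2p}\sum_{\substack{a\le Y\\(a,q)=1}}\frac{\mu(a)}{c_a}\,\mathcal D(M;W,\rho_{c_a}).
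\end{equation}

\subsection{The main term}
Moving the integral for $W$ to $\Re w=1/\log X$ shows that $W(n/M)\ll n^{-1/\log X}\log X$. The fourfold divisor function has $\tau_4(p^2)=10$, so uniformly in $c$,
\[
\mathcal D(M;W,\rho_c)\ll\log^2X\sum_{j\ge1}\frac{\tau_4(j^2)}{j^{1+2/\log X}}\ll(\log X)^{12}.
\]
Thus the condition $a\le Y$ may be removed from \eqref{MT} at a cost of $O(X)$. We then sum over $a$ first. Separating odd and even $a$, we have
\[
\sum_{(a,qn_1n_2)=1}\frac{\mu(a)}{c_a}=\Big(\frac12-\frac14\Big)\prod_{p\nmid2qn_1n_2}\Big(1-\frac1{p^2}\Big)=\frac2{\pi^2}\prod_{p\mid qn_1n_2}\Big(1-\frac1{p^2}\Big)^{-1}.
\]
So, with $\rho(p)=p/(p+1)$, the expression \eqref{MT} equals
\[
\frac{\widetilde J(1)X}{2\pi^2}\,\mathcal D(M;W,\rho)\prod_{p\mid q}\frac p{2(p+1)}+O(X).
\]
By \eqref{diag2} with $w_0=2E_\psi(0)$, this is $C_\psi\widetilde J(1)X\log^3M+O(X\log^2X)$.

\subsection{Contribution of $a>Y$}
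Write $m=d\ell^2$ with $d$ squarefree, so that $a^2\mid m$ forces $a\mid\ell$. By \eqref{AB} and \eqref{N}, these terms contribute
\[
\ll\log^2X\sum_{\ell>Y}\tau(\ell)\sums_{0<d\le X/\ell^2}\mathcal N(d\ell^2)^2\ll\frac{X\log^4X}{\sqrt Y}\ll X.
\]
This proves Proposition~\ref{head}, and with it Theorem~\ref{main}. \qed

\end{document}
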